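# On the ΛCDM limit of the truncated Israel–Stewart model without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pressureless fluid obeying the truncated Israel–Stewart equation, with bulk viscosity $\xi=\alpha\rho^{1/2}$ and relaxation time $\tau=\alpha/(\epsilon\rho^{1/2})$, imitates the homogeneous ΛCDM expansion when $\epsilon$ is small. We prove that it does so for the full nonlinear equations, without symmetry and for all future time, provided $\alpha<1/(2\sqrt3)$. Every ΛCDM solution in an open class of asymptotically de Sitter solutions is followed by a causal, future geodesically complete viscous solution with the same initial data. The expansion-normalised variables of the two solutions differ by $O(\epsilon^{1/3})$, uniformly in time. The viscous solution is stable under perturbations whose size is independent of $\epsilon$, except that the initial pressure gradient is restricted to a small multiple of $\epsilon^{2/3}$. Both exponents are optimal for the approximation by ΛCDM, and the bound on $\alpha$ cannot be relaxed. The end state is an accelerated power law.

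## 1 Introduction

Bulk viscosity lowers the pressure of an expanding fluid, and so offers a way to accelerate the Universe without a separate dark energy. In the theory of Israel and Stewart (IS) [1] the viscous pressure relaxes in a finite time and disturbances travel at a finite speed. The truncated version keeps the relaxation term and drops the other second-order terms.

Its homogeneous dynamics has been studied for a long time. Chimento and Jakubi found exact flat solutions for $\xi\propto\rho^{1/2}$ [2], and Coley and van den Hoogen analysed the isotropic phase space [3]. Mohan and Mathew [4] solved the flat model with a free causality parameter $\epsilon$. For pressureless matter their supernova fit gives $\epsilon\simeq5\times10^{-8}$. They found that the solution then passes, as in ΛCDM, from matter domination to a stable de Sitter-like phase. Both the resemblance and the stability in [4] concern flat FLRW spacetimes only. Piattella, Fabris and Zimdahl [5] studied linear perturbations numerically, with an ansatz for the background pressure. They obtained a gravitational potential close to that of ΛCDM when the squared viscous sound speed is at most about $10^{-8}$.

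For the nonlinear Einstein–IS equations with bulk viscosity, causality and local existence were established by Bemfica, Disconzi and Noronha [6]; see [7] for recent developments. Future stability is known for dust with $\Lambda>0$ [8, 9], for a class of perfect fluids that includes Chaplygin gases [10], and for polytropic fluids near the Einstein–de Sitter Universe [11]. A different singular limit, the Newtonian one, was treated globally in time in [12]. None of these works controls the viscous model as $\epsilon\to0$.

Our aim is to control this limit, which is singular in two ways. At early times the sound speed is of order $\epsilon^{1/2}$, and the usual fluid energy degenerates. After about $\frac13\ln(1/\epsilon)$ e-folds the inertial density has fallen to order $\epsilon$, and the sound speed becomes of order one. Small pressure gradients then produce large accelerations. Neither continuous dependence on $\epsilon$ nor a stability theorem at fixed $\epsilon$ can therefore give the comparison with ΛCDM.

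We overcome both difficulties by a change of variables. It turns the equations for all $\epsilon\ge0$ into a single symmetric hyperbolic system in which $\epsilon$ is a conserved quantity. Several tools come from earlier work. The comoving Fermi frame is used as by Friedrich [13], and the Maxwell-like form of the connection equations is that of [14, 15]. The use of scale-invariant frame variables follows [16]. Interpolation between a growing high-order energy and pointwise bounds is used as in [17].

Section 2 derives the equations, and Section 3 gives the causality condition. Section 4 contains the main theorem and its proof. Section 5 shows that the exponents are optimal, and Section 6 concludes.

## 2 Evolution of the inhomogeneous viscous Universe

We set $8\pi G$ and the speed of light to one, use the signature $(-+++)$, and take space to be $\mathbb T^3$. The equilibrium pressure vanishes, as in the case $\gamma=1$, $s=1/2$ of [4]. With $\mu=\rho+\Pi$ the equations are

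$$G=\mu\,u\otimes u+\Pi g,\qquad \tau\,u(\Pi)+\Pi=-\xi\,\nabla\!\cdot u. \tag{1}$$

The matter equations are thus

$$u(\rho)=-\mu\nabla\!\cdot u,\qquad \mu\nabla_uu=-\nabla^\perp\Pi,\qquad u(\Pi)=-\epsilon\rho\,\nabla\!\cdot u-\frac{\epsilon}{\alpha}\rho^{1/2}\Pi. \tag{2}$$

For $\epsilon=0$ and $\Pi\equiv-\Lambda<0$ they describe dust of density $\mu$ with a cosmological constant. We call any such solution a ΛCDM solution.

For $\epsilon>0$ put $c^2=\xi/(\tau\mu)=\epsilon\rho/\mu$. Up to undifferentiated terms, (2) gives $u(\Pi)+\mu c^2\nabla\cdot u=0$ and $u(\rho)-c^{-2}u(\Pi)=0$. The principal part is therefore that of a non-isentropic perfect fluid with sound speed $c$. By the standard local theory [6, 18], smooth data satisfying the constraints, $\mu>0$ and $0<c<1$ have a geometrically unique smooth local development. The same holds for dust [18].

### 2.1 Comoving variables

Assume $\Pi<0<\mu$ and define

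$$\ell=\sqrt{-\Pi/3},\qquad m=-\frac{\mu}{\Pi},\qquad b=\frac{\sqrt3}{\alpha}.$$

Then $\rho=3\ell^2(1+m)$ and

$$\epsilon=\frac{c^2m}{1+m}. \tag{3}$$

Let the coordinates $x^i$ be constant along the flow. Define $t$ by $\partial_t=u/\ell$, with $t=0$ on the initial slice. Let $e_I$, $I=1,2,3$, be an orthonormal frame orthogonal to $u$ and Fermi transported along it. We write

$$D_I=e_I/\ell=V_I\partial_t+E_I^i\partial_i,$$

$$\nabla_uu=\ell A_Ie_I,\qquad \nabla_{e_I}u=\ell K_{IJ}e_J,\qquad g(\nabla_{e_I}e_J,e_L)=\ell\,\eta_{JLM}N_{IM},$$

where $\eta$ is the alternating symbol. The slices of constant $t$ are spacelike when $|V|<1$. Put

$$\theta=\operatorname{tr}K,\qquad \kappa=K-\sqrt{1+m}\,\mathbb 1,\qquad W=(E,V,\kappa,N),$$

$$\Phi=(1+m)\theta-b\sqrt{1+m},\qquad \Psi=\theta+c^2\Phi .$$

The matrix $\kappa$ contains the shear, the vorticity and the departure from the flat Friedmann equation. Equations (2) become

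$$\partial_t\ln(-\Pi)=\epsilon\Phi,\qquad D_I\ln(-\Pi)=mA_I,\qquad \partial_tm=-m\Psi,\qquad \partial_tc=\frac{c\Psi}{2(1+m)}. \tag{4}$$

From $[u,e_I]=\ell(A_Iu-K_{IJ}e_J)$ and (4) we obtain

$$[\partial_t,D_I]=(1+\tfrac m2)A_I\partial_t-(K_{IJ}+\tfrac12\epsilon\Phi\,\delta_{IJ})D_J, \tag{5}$$

which is equivalent to

$$\partial_tE=-(K+\tfrac12\epsilon\Phi)E,\qquad \partial_tV=(1+\tfrac m2)A-(K+\tfrac12\epsilon\Phi)V. \tag{6}$$

The first two equations of (4) also give

$$A_I=\frac{c^2\Phi}{1+m}V_I+\frac1mE_I^i\,\partial_i\ln(-\Pi). \tag{7}$$

### 2.2 Evolution of the acceleration and the density gradient

The variables that remove the singularity at $\epsilon=0$ are

$$B_I=A_I/c,\qquad X_I=c\,D_I\ln m .$$

By (3), $D_Ic=-X_I/[2(1+m)]$. Let

$$\Phi_m=\theta-\frac{b}{2\sqrt{1+m}},\qquad \zeta=1+c^2(1+m).$$

Applying (5) to $\ln(-\Pi)$ gives

$$\partial_t(mA_I)-\epsilon D_I\Phi=\epsilon\Phi A_I-mK_{IJ}A_J .$$

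Dividing by $mc$ and using (4), we find

$$\partial_tB_I=cD_I\theta+\Big[\Psi+\frac{2c^2\Phi-\Psi}{2(1+m)}\Big]B_I-K_{IJ}B_J+\frac{m\Phi_m}{1+m}X_I . \tag{8}$$

Next apply (5) to $\ln m$, noting that

$$D_I\Psi=\zeta D_I\theta+c^2\Big(m\Phi_m-\frac{\Phi}{1+m}\Big)D_I\ln m .$$

After multiplication by $c$ this gives

$$\partial_tX_I=-\zeta cD_I\theta+\Big[\frac{\Psi+2c^2\Phi}{2(1+m)}-c^2m\Phi_m-\frac{\epsilon\Phi}2\Big]X_I-K_{IJ}X_J-(1+\tfrac m2)c^2\Psi B_I . \tag{9}$$

The terms in $D_I\theta$ cancel in the equation for $Z=X+\zeta B$. Thus $\partial_tZ$ contains no derivatives.

We also need the curl of $A$. Let $*$ denote a bilinear expression with constant coefficients. Applying $[e_I,e_J]$ to $\ln(-\Pi)$ and dividing by $m\ell^2$ gives

$$D_IA_J-D_JA_I=\frac{c^2\Phi}{1+m}(\kappa_{IJ}-\kappa_{JI})-X_IB_J+X_JB_I+N*A. \tag{10}$$

No negative power of $c$ or $m$ occurs in (8)–(10).

### 2.3 Evolution of the geometry

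Put $\hat\partial_t=\partial_t+\frac12\epsilon\Phi$ and $\hat D_I=D_I+\frac12mA_I$. These operators account for the derivatives of $\ell$. With $\mathcal R(v_1,v_2,v_3,v_4)=\ell^{-2}g(R(v_1,v_2)v_3,v_4)$, the structure equations give

$$
\begin{aligned}
\mathcal E_{IJ}&:=\mathcal R(u,e_I,u,e_J)=\hat\partial_tK_{IJ}-\hat D_IA_J+(K^2)_{IJ}-A_IA_J+\eta_{JLM}A_LN_{IM},\\
\mathcal H_{IJ}&:=\tfrac12\eta_{JLM}\mathcal R(u,e_I,e_L,e_M)=\hat\partial_tN_{IJ}+(KN)_{IJ}-\eta_{JLM}A_LK_{IM},\\
\mathcal G_{IJ}&:=\tfrac14\eta_{ILM}\eta_{JL'M'}\mathcal R(e_L,e_M,e_{L'},e_{M'})=\eta_{ILM}\hat D_LN_{MJ}-(\operatorname{cof}K)_{IJ}+N*N,\\
\mathcal C_{LMJ}&:=\mathcal R(e_L,e_M,u,e_J)=\hat D_LK_{MJ}-\hat D_MK_{LJ}+\kappa*N+\kappa*A .
\end{aligned}
$$

Here $\operatorname{cof}K$ is the cofactor matrix. The bilinear terms in the last line vanish when $K$ is a multiple of the identity, so $K$ has been replaced by $\kappa$ in them.

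The Einstein equations imply

$$\operatorname{tr}\mathcal G=-3(1+m),\qquad \mathcal E+\mathcal G-(\operatorname{tr}\mathcal G)\mathbb 1=\tfrac32(2+m)\mathbb 1, \tag{11}$$

$$\mathcal C_{JIJ}=0,\qquad \mathcal H_{IJ}=\tfrac12\eta_{ILM}\mathcal C_{LMJ}. \tag{12}$$

Equations (11) are the Hamiltonian constraint and the spatial Ricci equations. The first equation of (12) is $\mathrm{Ric}(u,e_I)=0$. It makes $\mathcal H$ symmetric, and the second then follows from the pair symmetry of the curvature.

By (11), $\mathcal E+\mathcal G=-\frac32m\mathbb 1$. In this equation we use (10) to replace $D_IA_J$ by $cD_JB_I$ and undifferentiated terms. In (8) we use $\mathcal C_{JIJ}=0$ to replace $D_I\theta$ by $D_JK_{IJ}$ in the same way. Together with the second equation of (12), this gives

$$
\begin{aligned}
\partial_tK_{IJ}+\eta_{ILM}D_LN_{MJ}-cD_JB_I&=f^K_{IJ},\\
\partial_tN_{IJ}-\eta_{ILM}D_LK_{MJ}&=f^N_{IJ},\\
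\partial_tB_I-cD_JK_{IJ}&=f^B_I .
\end{aligned}
$$

Eliminate $\epsilon$ by (3), and regard $m$ and $c$ as independent unknowns. Then $f=(f^K,f^N,f^B)$ is a smooth function of $(\kappa,N,B,X,m,c)$ for $m>-1$. For every $c$ it vanishes when the other arguments vanish.

With $Y=(K,N,B)$ and $Q_L=E_L^i\partial_iY$, the system reads

$$(\mathbb 1+V_L\mathsf M^L(c))\,\partial_tY+\mathsf M^L(c)\,Q_L=f . \tag{13}$$

The matrices $\mathsf M^L$ are symmetric, being the sum of a Maxwell block and an acoustic block. They satisfy $\|V_L\mathsf M^L\|\le(1+c)|V|$. The coefficient of $\partial_tY$ is therefore positive definite if $|V|<\frac12$ and $0\le c\le1$.

The remaining unknowns obey equations without spatial derivatives. Hence

$$U=(e^{t/2}E,V,K,N,B,Z,m,c)$$

satisfies

$$\partial_tU+e^{-t/2}\,\mathsf P^i(U)\,\partial_iU=\mathsf F(U). \tag{14}$$

This system has a smooth positive symmetriser $\mathsf S(U)$, and its coefficients do not depend on $\epsilon$. ΛCDM solutions solve it with $c=B=Z=0$. We use (14) only to estimate solutions of (1), so no propagation of constraints is needed.

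### 2.4 Damped form of the equations

For pointwise estimates we take $\partial_tK$ from the second equation of (11), without using (10). We take $\partial_tN$ from (12), and $\partial_tE$, $\partial_tV$ from (6). In the terms $D_LY=V_L\partial_tY+Q_L$ we substitute $\partial_tY$ from (13). The result is

$$\partial_tW+\mathsf LW=\mathsf R(W,m,c,B,X,Q),\qquad \mathsf LW=\big(E,\ V,\ 2\kappa+\kappa^T+(\operatorname{tr}\kappa)\mathbb 1,\ N\big). \tag{15}$$

The operator $\mathsf L$ is symmetric, with eigenvalues $1$, $3$ and $6$. The function $\mathsf R$ is smooth, and on compact subsets of its domain

$$|\mathsf R|+|\partial_c\mathsf R|\le C\big(|B|+|X|+|Q|+|W|(|W|+m)\big). \tag{16}$$

To check (16), note first that $V_L\partial_tY$ obeys this bound by (13). The undifferentiated terms in the equations for $E$, $V$ and $N$ obey it by inspection. For $\kappa$, the terms that contain none of $A$, $N$, $B$, $X$, $D_LY$ are

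$$\partial_t\kappa=-\tfrac12\epsilon\Phi K-K^2+\operatorname{cof}K+\Big[\tfrac32(2+m)-\operatorname{tr}\operatorname{cof}K+\frac{m\Psi}{2\sqrt{1+m}}\Big]\mathbb 1+\dots$$

By (3) they vanish at $\kappa=0$ for all $m$ and $c$. At $m=0$ their linear part is $-2\kappa-\kappa^T-(\operatorname{tr}\kappa)\mathbb 1$. These cancellations hold for every $c$, so they persist after differentiation in $c$.

## 3 Causality condition

Sound is subluminal when $c<1$ [6]. In terms of $w=\Pi/\rho$ we have $c^2=\epsilon/(1+w)$. The condition is therefore $w>-1+\epsilon$, which far from equilibrium is stronger than $\epsilon<1$.

In a flat FLRW Universe, (2) gives

$$\frac{dw}{d\ln a}=3p(w),\qquad p(w)=w^2+\Big(1-\frac{\epsilon b}3\Big)w-\epsilon .$$

Every solution starting with $-1<w<0$ tends to the negative root $w_-$, which is the stable point found in [4]. Now

$$p(-1+\epsilon)=\epsilon\,[(1-\epsilon)(b/3-1)-1].$$

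If $b\le6$ and $0<\epsilon<1$, this is negative. Then $w_-<-1+\epsilon$, and every such solution leaves the causal region at a finite scale factor. This applies to the value $\alpha=1$ quoted in [4].

We must therefore assume $b>6$, that is, $\alpha<1/(2\sqrt3)$. The restriction does not affect the limiting expansion history, because $\alpha$ drops out of (2) at $\epsilon=0$. For small $\epsilon$ we then have

$$1+w_-=\frac{\epsilon}{c_*^2}+O(\epsilon^2),\qquad c_*^2=\frac3{b-3}<1 .$$

## 4 Phase space analysis

Initial data consist of the metric and second fundamental form of $\mathbb T^3$, the functions $\rho$ and $\Pi$, and the tangential part of $u$. They are smooth and satisfy the Einstein constraints. To fix the initial frame, we orthonormalise the coordinate basis and apply the boost that takes the unit normal to $u$.

A superscript $0$ denotes a reference ΛCDM solution, and $\partial$ denotes spatial coordinate derivatives. We call the reference solution **regular** if it exists for all $t\ge0$ with $\mu^0>0$ and

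$$\sup|V^0|<\tfrac12,\qquad \|W^0(t)\|_{C^j}\le C_je^{-3t/4}\quad\text{for every }j .$$

The constants $C_j$ may be large. Since $\partial_t\ln m^0=-3\sqrt{1+m^0}-\operatorname{tr}\kappa^0$, the function $m^0$ and all its spatial derivatives are $O(e^{-3t})$.

The flat FLRW solution is regular, however early in the matter era its initial slice is placed. We show in Section 4.5 that the regular solutions form an open set. Define

$$t_\epsilon=\tfrac13\ln(1/\epsilon),\qquad \chi(t)=e^{-|t-t_\epsilon|/2}.$$

**Theorem 1.** *Fix $0<\alpha<1/(2\sqrt3)$ and a regular ΛCDM solution. There are an integer $k$ and constants $\delta_0,C>0$, independent of $\epsilon$, with the following property. Let $\epsilon>0$, and take data for (1) at $H^{k+1}$ distance $d$ from the reference data. Put*

$$\delta_1=\epsilon^{1/3}+\epsilon^{-2/3}\|\partial\Pi(0)\|_{H^k},\qquad \delta=d+\delta_1 ,$$

*and suppose that $\delta\le\delta_0$.*

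*(i) The solution is smooth for all $t\ge0$, with $\mu>0$ and $c^2\le(1+c_*^2)/2<1$. Its timelike and null geodesics are future complete.*

*(ii) Everywhere on $[0,\infty)\times\mathbb T^3$,*

$$|W-W^0|\le C(\delta e^{-4t/5}+\delta_1\chi),\qquad |m-m^0|\le C(\delta e^{-2t}+\epsilon),\qquad |A|\le C\delta_1\chi . \tag{17}$$

*For $t\le1/\epsilon$, the components of $g-g^0$ in the reference orthonormal frame are at most $C(\delta+\epsilon t)$.*

*(iii) As $t\to\infty$, $w\to w_-$ and the deceleration parameter of the flow tends to $(1+3w_-)/2<0$, uniformly in space.*

The reference data are themselves data for (1), with $\Pi=-\Lambda$. For them $\delta=\epsilon^{1/3}$, so the viscous solutions converge to the ΛCDM solution at that rate, uniformly in time in the variables (17).

The exponents come from two equilibria of the equations of Section 2, both with $W=m=B=X=0$.

| | De Sitter point | Viscous point |
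|---|---|---|
| Value of $c$ | $0$ | $c_*$ |
| Eigenvalue along $c$ | $3/2$ | $-3$ |
| Eigenvalue along $B$ and $X$ | $1/2$ | $-4$ |

A viscous solution follows the ΛCDM solution towards the first point and crosses to the second near $t=t_\epsilon$. On the way $B$ and $X$ are amplified by $e^{t_\epsilon/2}=\epsilon^{-1/6}$. Their initial sizes are $O(\epsilon^{1/2}+\epsilon^{-1/2}|\partial\Pi|)$, which accounts for the form of $\delta_1$. We now give the proof.

### 4.1 Initial values and bootstrap assumptions

At $t=0$, the quantities $E$, $V$, $m$, $N$ and $K_{IJ}-V_IA_J$ are smooth functions of the data and their first derivatives. These functions do not involve $\epsilon$. Also $m$ is bounded below, so $c$ is comparable to $\epsilon^{1/2}$.

Equation (7) is then a linear equation for $A$ with matrix $\mathbb 1-c^2VV^T$. It gives $\|A(0)\|_{H^k}\le C\epsilon^{2/3}\delta_1$. Since $X_I=c(-V_I\Psi+E_I^i\partial_i\ln m)$ and $\chi(0)=\epsilon^{1/6}$, we obtain

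$$\|(B,X)(0)\|_{H^k}\le C\delta_1\chi(0),\qquad \|\tilde U(0)\|_{H^k}\le C\delta,\qquad\text{where } \tilde U=U-U^0 . \tag{18}$$

Assume that on $[0,T)$ the solution exists and satisfies

$$
\begin{gathered}
|W-W^0|\le R(\delta e^{-4t/5}+\delta_1\chi),\qquad |m-m^0|\le R\delta,\\
|B|+|X|\le R\delta_1\chi,\qquad c\le1,\qquad |\partial\tilde U|\le e^{t/4}.
\end{gathered} \tag{19}
$$

We choose first $k$, then a large constant $R$, and finally $\delta_0$. In particular we require $R^2\delta_0\le1$, so that $R\delta\le\delta^{1/2}$ is small. Below, $C$ never depends on $R$, $T$, $\epsilon$ or the perturbed data.

We use the weights

$$\nu=e^{-3t/4}+R\delta_1\chi,\qquad \omega=e^{-t/4}+\chi+\epsilon^{2/3}.$$

They satisfy $|W|\le C\nu$, $\nu+\epsilon\le\omega$, and

$$\int_0^\infty\nu\,dt\le C,\qquad \int_{t'}^t\omega\le8+\epsilon^{2/3}(t-t'). \tag{20}$$

A coefficient $C\omega$ in Gronwall's inequality thus costs a constant factor and an arbitrarily small change of exponent. On $[0,t_\epsilon]$ it costs only a constant factor.

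### 4.2 Evolution of the density and the sound speed

We have $\partial_tm=-\theta m-\epsilon(1+m)\Phi$ and $\theta\ge3-C\nu$. Hence

$$0<m\le C(e^{-3t}+\epsilon),\qquad |K-\mathbb 1|\le C(\nu+\epsilon). \tag{21}$$

Positivity follows from $\partial_t\ln m=-\Psi$. By (6), every constant covector $q_i$ satisfies

$$C^{-1}e^{-(1+C\epsilon)t}|q|\le|E^iq_i|\le Ce^{-(1-C\epsilon)t}|q| . \tag{22}$$

In particular $|E|\le Ce^{-9t/10}$.

Let $z=c_*^2/c^2$. Since $c_*^2(b-3)=3$, equation (4) gives

$$\partial_t(z-1)=-\frac{z\theta+c_*^2\Phi}{1+m}=-(3+r_1)(z-1)+r_2,\qquad |r_1|+|r_2|\le C(\nu+\epsilon).$$

For $t'\le t$ we have $\nu(t')\le e^{3(t-t')/4}\nu(t)$. Integration therefore yields

$$z=1+(z(0)-1)\exp\Big(-3t-\int_0^tr_1\Big)+O(\nu+\epsilon).$$

Here $z(0)$ is comparable to $e^{3t_\epsilon}$. The middle term is positive, and it is comparable to $e^{3(t_\epsilon-t)}$ for $t\le t_\epsilon$. The last term is bounded, and for $t\ge t_\epsilon/2$ it is as small as we wish. Hence $z\ge1-o(1)$ as $\delta_0\to0$, uniformly in $t$, and

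$$c^2\le\tfrac12(1+c_*^2),\qquad c\le C\chi^3\ \ (t\le t_\epsilon),\qquad |c-c_*|\le C\omega\ \ (t\ge t_\epsilon). \tag{23}$$

The constants in this subsection do not depend on $k$. So $U$ and $U^0$ remain in a compact convex set, independent of $k$, on which (14) is uniformly symmetrisable. Moreover, (19) and (21)–(23) bound the spatial oscillation of every component of $\tilde U$:

$$\operatorname{osc}\tilde U(t)\le C\omega(t). \tag{24}$$

### 4.3 Growth of the higher derivatives

The difference $\tilde U$ satisfies

$$\partial_t\tilde U+e^{-t/2}\mathsf P^i(U)\partial_i\tilde U=\mathsf F(U)-\mathsf F(U^0)-e^{-t/2}[\mathsf P^i(U)-\mathsf P^i(U^0)]\partial_iU^0 .$$

For $j\ge3$ define

$$\mathcal N_j^2=\sum_{|\beta|\le j}\int_{\mathbb T^3}\partial^\beta\tilde U\cdot\mathsf S(U)\,\partial^\beta\tilde U\,dx .$$

We claim that

$$\frac{d\mathcal N_j}{dt}\le(C_0+C_j\omega)\,\mathcal N_j,\qquad\text{with }C_0\text{ independent of }j. \tag{25}$$

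There are three kinds of terms to estimate.

1. Integration by parts produces $\partial_t\mathsf S+e^{-t/2}\partial_i(\mathsf S\mathsf P^i)$. By (14) and (19), this is bounded independently of $j$.

2. The Moser commutator estimate gives
$$\|[\partial^\beta,\mathsf P^i(U)]\partial_i\tilde U\|_{L^2}\le C_j\big(\|\partial U\|_\infty\|\tilde U\|_{H^j}+\|U\|_{H^j}\|\partial\tilde U\|_\infty\big)\le C_je^{t/4}\mathcal N_j .$$
With the factor $e^{-t/2}$ this contributes $C_j\omega\mathcal N_j$. So does the term containing $\partial_iU^0$.

3. The chain rule applied to $\mathsf F(U^0+\tilde U)-\mathsf F(U^0)$ has the leading term $\mathsf F'(U)\partial^\beta\tilde U$. Its coefficient is bounded independently of $j$, and for $\beta=0$ the mean value theorem gives the same bound. A product of $r\ge2$ derivatives of $\tilde U$ has $L^2$ norm at most $C_j(\operatorname{osc}\tilde U)^{r-1}\mathcal N_j$. This is the Gagliardo–Nirenberg inequality applied to $\tilde U$ minus its mean. Every other term contains a derivative of $U^0$, which is $O(e^{-t/4})$, and either a derivative of $\tilde U$ or a coefficient vanishing at $\tilde U=0$. By (24), all the non-leading terms contribute $C_j\omega\mathcal N_j$.

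This proves (25). Now fix $k\ge20(C_0+4)+3$. For small $\delta_0$, (18), (20) and (25) give

$$\|\tilde U\|_{H^k}\le C\delta e^{(C_0+1)t}.$$

For any component $h$ of $\tilde U$ we have

$$\|\partial h\|_\infty\le C\|h\|_\infty^{1-\vartheta}\|h\|_{H^k}^{\vartheta},\qquad \vartheta=\frac1{k-3/2}.$$

Using this directly, and then with Young's inequality, we obtain

$$\|\partial\tilde U\|_\infty\le C\delta^\vartheta e^{t/20},\qquad \|\partial h\|_\infty\le C\big(e^{t/20}\|h\|_\infty+\delta e^{-3t}\big). \tag{26}$$

### 4.4 Passage through the de Sitter point

Put $\Xi=\nu(\nu+\epsilon)$. By (19) and (21), $|Y-Y^0|\le C(\nu+\epsilon)$. Equations (22) and (26) then give $|Q|\le Ce^{-17t/20}(\nu+\epsilon)$. By (13), $|\partial_tY|\le C(\nu+\epsilon)$. Consequently

$$|Q|+|D_I\theta|+|W|(|W|+m)\le C\,\Xi .$$

We next show that

$$c\,\Xi\le C\delta_1\chi\,\omega . \tag{27}$$

We have $\Xi\le2e^{-3t/2}+2R^2\delta_1^2\chi^2+\epsilon\nu$. By (23), $c/\chi\le C\min(e^{t-t_\epsilon},e^{(t-t_\epsilon)/2})$. The three contributions to $c\,\Xi/\chi$ are therefore bounded by $C\epsilon^{1/3}e^{-t/2}$, $C\delta_1\chi$ and $C\epsilon$. Each of these is at most $C\delta_1\omega$, which proves (27).

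Let $y=c^2/c_*^2$. By (21),

$$c^2\Phi=-3y+O(\omega),\qquad \Psi=3(1-y)+O(\omega).$$

By (23), $y|1-y|\le C\omega$, so the coupling $c^2\Psi$ in (9) is $O(\omega)$. For $\Gamma=(|B|^2+|X|^2)^{1/2}$, equations (8), (9) and (27) give

$$\partial_t\Gamma\le\big(\tfrac12-\tfrac92y+C\omega\big)\Gamma+C\delta_1\chi\,\omega .$$

Here and below, derivatives of norms are upper right derivatives. Since $y\ge0$, and $y=1+O(\omega)$ after $t_\epsilon$, it follows that

$$\partial_t\frac\Gamma\chi\le\Big(C\omega-\tfrac72\mathbf 1_{t\ge t_\epsilon}\Big)\frac\Gamma\chi+C\delta_1\omega .$$

Together with (18) and (20), this yields

$$|B|+|X|\le C\delta_1\chi . \tag{28}$$

It remains to estimate $\Delta=\|W-W^0\|_\infty$ and $n=\|m-m^0\|_\infty$. We compare the right sides of (15) for the two solutions in three steps. Setting $B=X=0$ changes $\mathsf R$ by $O(\delta_1\chi)$, by (28). Setting $c=0$ next changes it by $O(c\,\Xi)=O(\delta_1\chi)$, by (16) and (27). Finally, since $\mathsf R$ is smooth and vanishes to the order shown in (16),

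$$|\mathsf R(W,m,0,0,0,Q)-\mathsf R(W^0,m^0,0,0,0,Q^0)|\le C\big(|Q-Q^0|+\omega\Delta+\nu n\big).$$

By (19) and $R^2\delta\le1$ we have $\nu n\le e^{-3t/4}n+\delta_1\chi$. By (22), (26) and (28),

$$|Q-Q^0|\le|E-E^0|\,|\partial Y^0|+|E|\,|\partial(Y-Y^0)|\le C\big(\omega\Delta+e^{-3t/4}n+\delta_1\chi+\delta e^{-3t}\big).$$

For the density we use

$$\partial_t(m-m^0)=-\theta(m-m^0)-m^0(\theta-\theta^0)-\epsilon(1+m)\Phi .$$

Since $\mathsf L\ge1$, we arrive at

$$
\begin{aligned}
\Delta'&\le(-1+C\omega)\Delta+Ce^{-3t/4}n+C\delta_1\chi+C\delta e^{-3t},\\
n'&\le(-3+C\omega)n+Ce^{-3t}\Delta+C\epsilon .
\end{aligned}
$$

Adding these inequalities gives $\Delta+n\le C\delta$. The second then gives $n\le C(\delta e^{-2t}+\epsilon)$. We insert this in the first, and use $\epsilon e^{-3t/4}\le\delta_1\chi$ and $\chi(t')\le e^{(t-t')/2}\chi(t)$ for $t'\le t$. The result is

$$\Delta\le C(\delta e^{-4t/5}+\delta_1\chi).$$

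Since $A=cB$, this proves (17) on $[0,T)$.

### 4.5 Global existence and the end state

Choose $R$ larger than twice the constants just obtained, and then take $\delta_0$ small. The inequalities (19) hold strictly at $t=0$. They are strictly improved by (17), (23), (26) and (28).

Suppose that $T$ is finite. By (25) all Sobolev norms of $U$ stay bounded, so $U$ extends smoothly to $t=T$. By (4) and (6), $\ell$, $m$ and $\det E$ stay finite and nonzero. The slice $t=T$ is spacelike and carries smooth data with $\mu>0$ and $0<c<1$. Local existence extends the solution, and the gauge extends by integration along the flow lines. Hence the solution exists, and satisfies (17), for all $t\ge0$.

By (17), $\int_0^t|K-K^0|\le C(\delta+\epsilon t)$. Equations (4) and (6) then give

$$e^t|E-E^0|+|\ln(\ell/\ell^0)|\le C(\delta+\epsilon t)\qquad\text{for }t\le1/\epsilon .$$

With (22) and the bound on $V-V^0$, this proves the assertion about the metric in (ii).

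The density equation can be written as

$$\partial_tm=-\sqrt{1+m}\,\big[3m+3\epsilon(1+m)^2-\epsilon b(1+m)\big]+O(|\kappa|).$$

On the range of $m$ the bracket has derivative at least $2$. It vanishes where $-1/(1+m)=w_-$. Since $\kappa$ decays exponentially, $w=-1/(1+m)$ tends to $w_-$, and $\Psi\to0$. Hence $\epsilon\Phi/\theta\to-(1+w_-)$. Equation (15) gives $\partial_t\kappa\to0$, so $\partial_t\theta\to0$. The deceleration parameter is

$$-1-\frac{3\,u(\ell\theta)}{(\ell\theta)^2}=-1-\frac{3\partial_t\theta}{\theta^2}-\frac{3\epsilon\Phi}{2\theta},$$

and (iii) follows. We also see that $\ell$ eventually decreases, so it is bounded.

Finally, consider a future inextendible causal geodesic with affine parameter $\lambda$ and tangent $P(u+s_Ie_I)$, where $P>0$ and $|s|\le1$. Along it,

$$\frac{dt}{d\lambda}=\ell P(1+V\!\cdot s),\qquad \frac{d\ln P}{dt}=-\frac{A\cdot s+K_{IJ}s_Is_J}{1+V\!\cdot s}\le2(|A|+|\kappa|).$$

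The last expression is integrable in $t$, so $dt/d\lambda$ is bounded. The slices are compact and spacelike, so $t\to\infty$ along the geodesic. Thus $\lambda\to\infty$, and Theorem 1 is proved. ∎

The same argument applies to nearby ΛCDM data with the same $\Lambda$. One sets $\epsilon=\delta_1=\chi=0$ and $c=B=X=0$, and omits the estimates for $c$, $B$ and $X$. It gives $|W-W^0|\le Cde^{-4t/5}$. By (25), every Sobolev norm grows at most like $e^{C_0t}$. Interpolation then gives decay like $e^{-3t/4}$ in every $C^j$, so the regular solutions form an open set.

## 5 Optimality of the exponents

The quantity $|A|$ is a spacetime scalar that vanishes for dust. A lower bound on it therefore measures a departure from ΛCDM that no change of coordinates can remove.

Take a regular reference solution whose flow is orthogonal to the initial slice, so that $V^0\equiv0$. The constraints then do not involve $\Pi$. We may keep all the other data and put

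$$\Pi(0)=-\Lambda\exp(\sigma\epsilon^{2/3}\varphi),$$

where $\sigma\ge0$ and $\varphi$ is a fixed smooth nonconstant function. Define

$$\mathcal J(x)=\int_0^\infty(\Phi^0+b-3)\,dt .$$

**Theorem 2.** *There is a constant $C$, independent of $\epsilon$ and $\sigma$, with the following properties.*

*(a) For each sufficiently small fixed $\sigma>0$, we have $\sup|A|\ge\sigma/C$ for all small $\epsilon$.*

*(b) If $\sigma=0$ and $\mathcal J$ is not constant, we have $\sup|A|\ge\epsilon^{1/3}/C$ for all small $\epsilon$.*

By Theorem 1, if $d\to0$ and the initial pressure gradient is $o(\epsilon^{2/3})$, the solutions converge uniformly to ΛCDM. Part (a) shows that $o(\epsilon^{2/3})$ cannot be replaced by $O(\epsilon^{2/3})$, even for the FLRW reference. Part (b) shows that the rate $\epsilon^{1/3}$ cannot be improved.

*Proof.* Theorem 1 applies, with $\delta$ comparable to $\sigma$ in (a) and equal to $\epsilon^{1/3}$ in (b). Let $t_1=t_\epsilon-L$, where $L>0$ is fixed. By (4),

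$$\partial\ln(-\Pi)(t_1)=\sigma\epsilon^{2/3}\partial\varphi+\epsilon\int_0^{t_1}\partial\Phi\,dt .$$

Equations (17) and (26) give $|\partial(\Phi-\Phi^0)|\le C\delta e^{t/20}$, and regularity gives $|\partial\Phi^0|\le Ce^{-3t/4}$. The integral is therefore $\partial\mathcal J+O(\delta\epsilon^{-1/60})+o(1)$ as $\epsilon\to0$. Hence

$$\epsilon^{-2/3}\,\partial\ln(-\Pi)(t_1)=\sigma\,\partial\varphi+\epsilon^{1/3}\partial\mathcal J+o(\delta).$$

In both cases the supremum norm of the right side is at least $\delta/C$ for small $\epsilon$.

At $t=t_1$, equations (17), (21) and (23) give $|V|\le C\delta$, $m\le Ce^{-3t_1}$ and $c^2\le Ce^{-3L}$. We insert these bounds and (22) in (7). Since $e^{2t_1}=\epsilon^{-2/3}e^{-2L}$, we obtain

$$\sup_x|A(t_1,x)|\ge\big(C^{-1}e^{-2L}-Ce^{-3L}\big)\delta ,$$

with $C$ independent of $L$. Choosing $L$ large proves both statements. ∎

The hypothesis of (b) is satisfied by explicit solutions. Take $\Lambda=3$, and let $a(t)$ be the flat ΛCDM scale factor. Then $H=\dot a/a$ satisfies $H^2=1+\bar m$ and $\dot H=-\frac32\bar m$, where $\bar m$ is the homogeneous value of $m$. For a small smooth periodic function $F(x^1)$, consider the well-known plane symmetric metric

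$$g^0=-dt^2+S^2(dx^1)^2+a^2\big[(dx^2)^2+(dx^3)^2\big],\qquad S=a+F\dot a .$$

The spatial Einstein equations are

$$2\frac{\ddot a}a+H^2=3,\qquad \ddot S+H\dot S+\Big(\frac{\ddot a}a-3\Big)S=0 .$$

Both $a$ and $\dot a$ solve the second equation. The momentum constraint holds identically, and the Hamiltonian constraint gives $m^0=\bar m/(1+FH)$. The solution is regular, because $V^0=N^0=0$, $E^0=O(e^{-t})$ and $\kappa^0=O(e^{-3t})$, with all spatial derivatives.

For dust, (4) gives

$$\Phi^0+b-3=-\partial_t(m^0+\ln m^0+3t)-b\big(\sqrt{1+m^0}-1\big).$$

Thus $\mathcal J$ is a smooth function of the value of $F$. With $H_i=H(0)>1$,

$$\frac{d\mathcal J}{dF}\Big|_{F=0}=1-H_i^3+\frac b2\int_0^\infty\bar m\,dt=(H_i-1)\Big(\frac b3-1-H_i-H_i^2\Big).$$

This vanishes for at most one value of $H_i>1$. For every other value, any small nonconstant $F$ makes $\mathcal J$ nonconstant.

## 6 Conclusions

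The resemblance between the truncated IS model and ΛCDM found in [4] holds for the full inhomogeneous equations. For $\alpha<1/(2\sqrt3)$ and small $\epsilon$, every regular ΛCDM solution is followed by a causal, future complete viscous solution. The normalised variables agree to order $\epsilon^{1/3}$ for all time, and the metrics agree to that order for about $\epsilon^{-2/3}$ e-folds.

The analysis also shows three features that the homogeneous fit does not reveal. Causality bounds $\alpha$, although $\alpha$ has no effect on the limiting expansion. The de Sitter phase is a saddle, which the solution leaves for an accelerated power law with a sound speed of order one. Lastly, $\Lambda$ enters as the initial value of $-\Pi$, and variations of this value of order $\epsilon^{2/3}$ already prevent uniform convergence to ΛCDM.

The results concern a single pressureless fluid on $\mathbb T^3$ and reference solutions without shell crossing. The constants $k$, $C$ and $\delta_0$ have not been evaluated, so the theorem does not certify a particular numerical value of $\epsilon$. It does not address the fits with $\epsilon\simeq0.4$–$0.5$ that [4] obtains when CMB data are included. As in [4, 5], the truncated equation is used far from equilibrium as a phenomenological law.

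## References

[1] W. Israel and J. M. Stewart, Ann. Phys. 118 (1979) 341.

[2] L. P. Chimento and A. S. Jakubi, *Evolution of a universe filled with a causal viscous fluid*, arXiv:1208.1548.

[3] A. A. Coley and R. J. van den Hoogen, *Qualitative analysis of viscous fluid cosmological models satisfying the Israel-Stewart theory of irreversible thermodynamics*, arXiv:gr-qc/9605061.

[4] Jerin Mohan N D and T. K. Mathew, *On the feasibility of truncated Israel-Stewart model in the context of late acceleration*, arXiv:2010.15355.

[5] O. F. Piattella, J. C. Fabris and W. Zimdahl, *Bulk viscous cosmology with causal transport theory*, arXiv:1103.1328.

[6] F. S. Bemfica, M. M. Disconzi and J. Noronha, *Causality of the Einstein-Israel-Stewart theory with bulk viscosity*, arXiv:1901.06701.

[7] I. Cordeiro, E. Speranza, F. S. Bemfica, M. M. Disconzi and J. Noronha, *Nonlinear causality and strong hyperbolicity of Einstein-Israel-Stewart theories of transient relativistic fluid dynamics*, arXiv:2607.05639.

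[8] M. Hadžić and J. Speck, *The global future stability of the FLRW solutions to the dust-Einstein system with a positive cosmological constant*, arXiv:1309.3502.

[9] H. Friedrich, *Sharp asymptotics for Einstein-λ-dust flows*, arXiv:1601.04506.

[10] C. Liu and C. Wei, *Future stability of the FLRW spacetime for a large class of perfect fluids*, arXiv:1810.11788.

[11] L. Bernhardt, D. Fajman and Z. Wyatt, *Nonlinear stability of Einstein–de Sitter universes*, arXiv:2607.09326.

[12] C. Liu and T. A. Oliynyk, *Newtonian limits of isolated cosmological systems on long time scales*, arXiv:1701.03975.

[13] H. Friedrich, *Evolution equations for gravitating ideal fluid bodies in general relativity*, Phys. Rev. D 57 (1998) 2317.

[14] F. B. Estabrook, R. S. Robinson and H. D. Wahlquist, *Hyperbolic equations for vacuum gravity using special orthonormal frames*, arXiv:gr-qc/9703072.

[15] L. T. Buchman and J. M. Bardeen, *A hyperbolic tetrad formulation of the Einstein equations for numerical relativity*, arXiv:gr-qc/0301072.

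[16] W. C. Lim, H. van Elst, C. Uggla and J. Wainwright, *Asymptotic isotropization in inhomogeneous cosmology*, Phys. Rev. D 69 (2004) 103507.

[17] G. Fournodavlos, I. Rodnianski and J. Speck, *Stable big bang formation for Einstein's equations: the complete sub-critical regime*, J. Amer. Math. Soc. 36 (2023) 827.

[18] Y. Choquet-Bruhat, *General Relativity and the Einstein Equations*, Oxford University Press, 2009, Chapter IX.
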